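\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\thom}{\textnormal{\texttt{Hom}}\,}
\newcommand{\Np}{\textnormal{\texttt{N}}^{+}}
\newcommand{\nin}{\noindent}

\title{Connectivity of graph coloring complexes by peeling a~polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the following theorem of \v{C}uki\'c \& Kozlov:
\begin{quote}
{\bf Theorem.} {\em If no vertex of a graph $G$ has valency greater than~$d$, then $\thom(G,K_n)$ is $(n-d-2)$-connected.}
\end{quote}
\nin The complex lies in a product of simplices. We reach it from this convex polytope by elementary collapses and by deleting faces of dimension at least $n-d$. The same argument proves Malen's stronger theorem, in which $d$ is the degeneracy of~$G$.
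\end{abstract}

\maketitle

\section{Introduction.}

The proper $n$-colorings of a graph $G$ are the vertices of a polyhedral complex $\thom(G,K_n)$. A cell of this complex assigns a nonempty list of colors to each vertex of $G$, with disjoint lists on adjacent vertices. The construction is due to Lov\'asz and grew out of his solution of Kneser's problem, \cite{Lo}. Its use for bounding chromatic numbers was developed by Babson \& Kozlov, \cite{BK1,BK2}.

If $G$ has maximal valency $d$, then greedy coloring shows that $\thom(G,K_n)$ is nonempty for $n\geq d+1$. Babson \& Kozlov showed that it is connected for $n\geq d+2$, and conjectured that each further color adds one to this bound on the connectivity, \cite[Proposition 2.4 and Conjecture 2.5]{BK1}. \v{C}uki\'c \& Kozlov confirmed this.

\begin{thm}\label{thm:main}
\cite{CK}.

\nin For every graph $G$ of maximal valency $d$, the complex $\thom(G,K_n)$ is $(n-d-2)$-connected.
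\end{thm}

The proof in \cite{CK} reduces loops and homology cycles by two separate algorithms, and then applies the Hurewicz theorem. We know of two shorter proofs. Engstr\"om, \cite{En}, covers the complex by subcomplexes indexed by maximal independent sets. He collapses these and their intersections to smaller coloring complexes, and finishes with a nerve theorem and a double induction. Malen, \cite{Ma}, removes the vertices of $G$ one at a time, which lets him replace the maximal valency by the degeneracy. His induction step rests on a theorem of Csorba, \cite[Theorem 2.36]{Cs}, by which $\thom(G,K_n)$ is homotopy equivalent to its image in $\thom(G-v,K_n)$. That theorem is in turn derived from the nerve theorem and Quillen's fiber lemma.

All three proofs compare $\thom(G,K_n)$ with the coloring complexes of smaller graphs. We look instead at the cells which are \emph{missing} from it. All assignments of nonempty lists, proper or not, form a convex polytope. In an improper assignment, take the last vertex which shares a color with a later neighbor, and add or delete there the least color not used by its later neighbors. This rule pairs off the improper faces into elementary collapses. It fails only when at most $d$ vertices use all $n$ colors between them, and such faces have dimension at least $n-d$, too high to matter.

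This is the whole proof, and it gives Malen's bound as well. It needs no homology, no nerve or fiber theorem, and no induction on the graph. The only topology it uses is stated in subsection~\ref{ss:top}.

\vspace{5pt}

{\bf Acknowledgments of earlier ideas.} The dimension count in Lemma~\ref{lem:label}(b) appears in \cite[proof of Lemma 4.1]{CK} and \cite[Lemma 3.3]{Ma}, and the ordering of the vertices is the one used in \cite{Ma}. Collapsing along a color which is absent from the neighbors of a vertex is done, inside $\thom(G,K_n)$, in \cite[Lemma 2.1]{En}. Sorting collapses by an order-preserving label is a standard device of discrete Morse theory, see \cite{Fo} and \cite[Chapter 11]{Ko}, although we use no theorem from that theory. What we have not found elsewhere is the use of these ideas on the improper faces of the surrounding polytope.

\section{Basic notations and definitions.}

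\subsection{Graphs and coloring complexes.} $\,$

\vspace{5pt}

\nin We write $[n]=\{1,\dots,n\}$, where $n\geq 1$. Graphs are finite and undirected, and have no loops. We number the vertices of $G$ by $1,\dots,p$, and let $\Np(i)$ be the set of those neighbors $j$ of $i$ for which $j>i$. The \emph{degeneracy} of $G$ is the least $d$ such that some numbering has $|\Np(i)|\leq d$ for all~$i$.

Let $P$ be the product of $p$ copies of the simplex with vertex set $[n]$. The nonempty faces of this convex polytope are the tuples $A=(A_1,\dots,A_p)$ of nonempty subsets of $[n]$. Inclusion of faces is coordinatewise, and
\[
\dim A=\sum_{j=1}^p\,(|A_j|-1).
\]

\begin{DEF}
A face $A$ of $P$ is \textbf{proper} if $A_i\cap A_j=\varnothing$ for every edge $(i,j)$ of $G$, and \textbf{improper} otherwise. The subcomplex of proper faces is $\thom(G,K_n)$.
\end{DEF}

\subsection{Two facts from topology.} $\,$ \label{ss:top}

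\vspace{5pt}

\nin As usual, $(-1)$-connected means nonempty, and for $k<-1$ every space is $k$-connected. Let $X$ be a finite polyhedral complex.

\begin{itemize}
\item[(T1)] For $k\geq -1$, the complex $X$ is $k$-connected if and only if its $(k+1)$-skeleton is. This follows from cellular approximation, see \cite[Corollary 4.12]{Ha}.
\item[(T2)] If a cell $\sigma$ is strictly contained in exactly one cell $\tau$ of $X$, then deleting $\sigma$ and $\tau$ leaves a deformation retract of $X$. This is an \emph{elementary collapse}: one pushes $\tau$ from its facet $\sigma$ onto the rest of its boundary.
\end{itemize}

\section{Improper faces and the main theorem.}

For a face $A$ of $P$ and a vertex $i$ of $G$, let
\[
F_i(A)=\bigcup_{j\in\Np(i)}A_j .
\]
We say that $A$ has a \emph{conflict} at $i$ if $A_i\cap F_i(A)\neq\varnothing$. Thus $A$ is improper exactly when it has a conflict somewhere. The \emph{label} of an improper face $A$ is the pair $(i,c)$, where
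\[
i \text{ is the largest vertex with a conflict,}\qquad c=\min\big([n+1]\setminus F_i(A)\big).
\]
Labels are ordered lexicographically.

\begin{lem}\label{lem:label}
Let $A$ be an improper face with label $(i,c)$.
\begin{itemize}
\item[(a)] Every face $B\supseteq A$ is improper, and has label at least $(i,c)$.
\item[(b)] If $c=n+1$, then $\dim A\geq n-|\Np(i)|$.
\item[(c)] If $c\leq n$, then replacing $A_i$ by $A_i\setminus\{c\}$, resp.\ $A_i\cup\{c\}$, gives an improper face $A^-$, resp.\ $A^+$, with the same label $(i,c)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The conflict at $i$ persists in $B$. So either $B$ has a conflict at a larger vertex, or its label is $(i,c')$, where $c'\geq c$ because $F_i(B)\supseteq F_i(A)$.

(b) Here $F_i(A)=[n]$, so $\dim A\geq\sum_{j\in\Np(i)}(|A_j|-1)\geq n-|\Np(i)|$.

(c) The sets $A_j$ with $j>i$ are unchanged, hence so are the sets $F_j(A)$ with $j\geq i$. Since $c\notin F_i(A)$, the nonempty set $A_i\cap F_i(A)$ is unchanged too. Therefore the $i$-th list stays nonempty, and the label stays $(i,c)$.
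\end{proof}

\begin{thm}\label{thm:deg}
If $|\Np(i)|\leq d$ for all $i\in[p]$, then $\thom(G,K_n)$ is $(n-d-2)$-connected.
\end{thm}

\begin{proof}
We may assume that $n\geq d+1$. Delete the improper faces from $P$ one label at a time, from the largest label to the smallest. By Lemma~\ref{lem:label}(a) each step leaves a subcomplex, and at the end we have $\thom(G,K_n)$. Since $P$ is convex, it suffices to show that deleting the faces with the largest remaining label $(i,c)$ preserves $(n-d-2)$-connectedness.

\vspace{3pt}

$\bullet$ \textsc{Case $c=n+1$:} By Lemma~\ref{lem:label}(b) the $(n-d-1)$-skeleton does not change, so (T1) applies.

\vspace{3pt}

$\bullet$ \textsc{Case $c\leq n$:} By Lemma~\ref{lem:label}(c) the faces with this label split into disjoint pairs $\{A^-,A^+\}$. Delete the pairs one by one, in order of nonincreasing dimension. When the turn of $\{A^-,A^+\}$ comes, let $B\supseteq A^-$ be a face which is still present. By Lemma~\ref{lem:label}(a) its label is $(i,c)$, so $B^+$ is still present as well. Now $B^+\supseteq A^+$ and $\dim B^+\leq\dim A^+$. Hence $B^+=A^+$, that is, $B\in\{A^-,A^+\}$. So each deletion is an elementary collapse, and (T2) applies.
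\end{proof}

\nin {\em Proof of Theorem~\ref{thm:main}.} If $G$ has maximal valency $d$, then every numbering of its vertices satisfies the hypothesis of Theorem~\ref{thm:deg}. \qed

\vspace{5pt}

\textbf{Example.} Let $G=K_2$ and $n=2$, so that $d=1$ and $P$ is a square. We write $12$ for the list $\{1,2\}$. The largest label has $c=3$. It is carried by the square $(12,12)$ and its sides $(1,12)$ and $(2,12)$, all of dimension at least $n-d=1$. After these are deleted, $c=2$ collapses the side $(12,1)$ from its endpoint $(1,1)$, and $c=1$ collapses the side $(12,2)$ from its endpoint $(2,2)$. The two proper colorings remain.

\begin{rem}
With an optimal numbering, Theorem~\ref{thm:deg} is the degeneracy bound of \cite[Theorem 2.8]{Ma}. Engstr\"om's proof strengthens Theorem~\ref{thm:main} in a different direction, replacing $d+1$ by the largest number of colors that a greedy coloring of $G$ can use. We do not reprove that refinement.
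\end{rem}

\begin{rem}
The bound is attained by complete graphs: for $n>d\geq 1$, the complex $\thom(K_{d+1},K_n)$ has the homotopy type of a nontrivial wedge of $(n-d-1)$-spheres, see \cite[Section 4.3]{BK1}.
\end{rem}

Taking $d=2$, we recover the application to cycles given in \cite{CK}.

\begin{cor}
Let $C_r$ be the cycle on $r\geq 3$ vertices, and let $n\geq 3$. Then $\thom(C_r,K_n)$ is $(n-4)$-connected.
\end{cor}

\begin{thebibliography}{BK2}

\bibitem[BK1]{BK1} E. Babson, D.N. Kozlov, {\em Complexes of graph homomorphisms}, Israel J. Math. {\bf 152} (2006), 285--312. Numbering as in arXiv:math/0310056.

\bibitem[BK2]{BK2} E. Babson, D.N. Kozlov, {\em Proof of the Lov\'asz conjecture}, Ann. of Math. (2) {\bf 165} (2007), 965--1007.

\bibitem[Cs]{Cs} P. Csorba, {\em Non-tidy spaces and graph colorings}, Ph.D. thesis, ETH Z\"urich, 2005. Cited as quoted in \cite{Ma}.

\bibitem[\v{C}K]{CK} S.Lj. \v{C}uki\'c, D.N. Kozlov, {\em Higher connectivity of graph coloring complexes}, Int. Math. Res. Not. {\bf 2005}, no.~25, 1543--1562. Numbering as in arXiv:math/0410335.

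\bibitem[En]{En} A. Engstr\"om, {\em A short proof of a conjecture on the connectivity of graph coloring complexes}, Proc. Amer. Math. Soc. {\bf 134} (2006), 3703--3705. Numbering as in arXiv:math/0505460.

\bibitem[Fo]{Fo} R. Forman, {\em Morse theory for cell complexes}, Adv. Math. {\bf 134} (1998), 90--145.

\bibitem[Ha]{Ha} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Ko]{Ko} D.N. Kozlov, {\em Combinatorial Algebraic Topology}, Springer, 2008.

\bibitem[Lo]{Lo} L. Lov\'asz, {\em Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser.~A {\bf 25} (1978), 319--324.

\bibitem[Ma]{Ma} G. Malen, {\em Homomorphism complexes and $k$-cores}, Discrete Math. {\bf 341} (2018), 2567--2574. Numbering as in arXiv:1601.07854.

\end{thebibliography}

\end{document}
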